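\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hp}{\mathcal{H}_+}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Nilpotent potentials and finite uniton type]{Nilpotent potentials for harmonic maps of finite uniton type into semi-simple symmetric spaces}
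\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the harmonic maps of finite uniton type from any Riemann surface into any semi-simple symmetric space, inner or outer, compact or non-compact, by potentials with initial condition identity. At all base points outside a discrete set, such a map comes from a potential $\Ad(h)\eta$. Here $\eta$ is a nilpotent normalized potential, and $h$ lies in an explicit finite dimensional unipotent group of polynomial loops. No element of this group can be omitted. Dorfmeister and Wang asserted for inner spaces that $h=e$ always suffices. We prove that it suffices exactly when the compact dual of the target is locally a product of spheres and complex projective spaces. We also obtain Willmore two-spheres in $S^5$ whose normalized potential is nilpotent at no base point.
\end{abstract}
\maketitle

{\bf Keywords:} finite uniton type; normalized potential; dressing; canonical elements; Willmore surfaces.

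MSC(2020): 58E20; 53C43; 53C35; 53A31

\section{Introduction}

Harmonic two-spheres in compact symmetric spaces can be built from finitely many meromorphic functions. This was discovered by Calabi \cite{Ca} for spheres, and was extended to complex projective spaces (see Eells and Wood \cite{EW}) and, by Uhlenbeck \cite{Uh} and Segal \cite{Se}, to $U(n)$. Burstall and Guest \cite{BG} treated maps of finite uniton number into compact groups and compact inner symmetric spaces by means of canonical elements. Compact outer spaces were added by Eschenburg, Mare and Quast \cite{EMQ} and by Correia and Pacheco \cite{CP}.

In terms of the DPW method \cite{DPW}, the theory of Burstall and Guest produces these maps from normalized potentials with values in a nilpotent Lie algebra. The initial condition of the frame is left free, or equivalently, a dressing transformation is applied afterwards; see \cite[Appendix B]{BG} and \cite[Theorem 1.11]{Gu}. For non-compact targets this freedom is troublesome, because the Iwasawa decomposition is not global. Dorfmeister and Wang \cite[Theorems 4.20 and 5.1]{DW1}, \cite{DW2} therefore set out to remove it. Their main theorem asserts that, for every inner symmetric space, the normalized potential of a map of finite uniton type is nilpotent even when the frame equals $e$ at the base point.

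This assertion is false in general. Example \ref{ex-main} is a full harmonic two-sphere in $Gr_2(\C^4)$ which contradicts it and can be checked by hand. The purpose of this paper is to find the optimal correct statement, to prove it for all semi-simple symmetric spaces, and to determine the spaces for which the original statement holds.

Let $G/K$ be a semi-simple symmetric space, and let $\fg=\fk\oplus\fp$ be the decomposition of the \emph{complexified} Lie algebra of $G$. A canonical element $\xi\in\fk$ (Definition \ref{def-can}) gives a grading $\fg=\bigoplus_k\fg_k$ with $\fg_k=\fk_k\oplus\fp_k$. Write $\fg_k^{[j]}$ for $\fk_k$ if $j$ is even and for $\fp_k$ if $j$ is odd, and put
\begin{equation}\label{eq-H}
\fm_\xi=\bigoplus_{k\ge1}\fp_k,\qquad
\mathfrak h_\xi=\bigoplus_{1\le j<k}\lambda^j\fg_{-k}^{[j]},\qquad
H_\xi=\exp\mathfrak h_\xi .
\end{equation}
A normalized potential is called \emph{nilpotent} if it takes values in some $\lambda^{-1}\fm_\xi$. For maps of finite uniton type this just says that its values generate a nilpotent Lie algebra (Lemma \ref{lem-nil}). We write $\eta^{z_0}$ for the normalized potential with base point $z_0$ and initial condition $e$, and $\sharp$ for dressing.

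\begin{theorem}\label{thm-A}
Let $\F:M\to G/K$ be a harmonic map of finite uniton type. There is a closed discrete set $D\subset M$ with the following property. For each $z_0\in M\setminus D$ there are a canonical element $\xi$, a loop $h\in H_\xi$ and a meromorphic $\lambda^{-1}\fm_\xi$-valued one-form $\eta$ on $M$, regular at $z_0$, such that
\[\eta^{z_0}=h\sharp\eta .\]
The solution of $C^{-1}\dd C=\Ad(h)\eta$, $C(z_0)=e$, is meromorphic on $M$. Its Iwasawa decomposition gives the extended frame of $\F$ based at $z_0$.

Conversely, any such data for which $C$ is meromorphic on $M$ give a harmonic map of finite uniton type. It is defined around $z_0$ as far as the Iwasawa decomposition exists, and on all of $M$ if $G$ is compact.
\end{theorem}

So one does have a potential in a finite dimensional nilpotent Lie algebra together with the initial condition $e$, provided that the algebra may depend on $\lambda$ through $h$. The next theorem shows that every $h$ is needed. The generic potentials in it (Definition \ref{def-gen}) include almost all polynomial ones of large degree.

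\begin{theorem}\label{thm-B}
Let $\eta$ be a generic potential with values in $\lambda^{-1}\fm_\xi$ and let $h,h'\in H_\xi$. If $h\sharp\eta=h'\sharp\eta'$ for some nilpotent $\eta'$, then $h'=h$ and $\eta'=\eta$. In particular, $h\sharp\eta$ is nilpotent only for $h=e$.
\end{theorem}

Call $z_0$ a \emph{nilpotent base point} of $\F$ if $\eta^{z_0}$ is nilpotent.

\begin{theorem}\label{thm-C}
The following conditions on $G/K$ are equivalent.
\begin{enumerate}
\item For every harmonic map of finite uniton type into $G/K$, all base points are nilpotent.
\item Every such map has at least one nilpotent base point.
\item $H_\xi=\{e\}$ for every canonical element $\xi$.
\item $\dim\fp=\rk\fg+\rk\fk$.
\item $(\fg,\fk)$ is a direct sum of pairs $(\so_{n+1},\so_n)$, $n\ge2$, and $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$. That is, the compact dual of $G/K$ is locally a product of spheres and complex projective spaces.
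\end{enumerate}
If $G$ is compact, it is enough to require $(1)$ for harmonic two-spheres.
\end{theorem}

The main application of \cite{DW1} is Wang's list of normalized potentials for Willmore two-spheres \cite[Theorem 3.1]{Wa}. All potentials in that list are nilpotent. Our last theorem shows that, with initial condition $e$, the list is incomplete whichever base point is used. Theorem \ref{thm-A} supplies the missing parameters.

\begin{theorem}\label{thm-D}
Let $y:S^2\to S^5$ be a Willmore immersion which is not S-Willmore.
\begin{enumerate}
\item The nilpotent base points of its conformal Gauss map form a nowhere dense set.
\item $y$ is a $C^\infty$ limit of Willmore immersions $S^2\to S^5$ whose conformal Gauss maps have no nilpotent base point.
\end{enumerate}
\end{theorem}

Such immersions $y$ were constructed by Ma, Wang and Wang \cite{MWW}.

For compact targets, the existence of some dressing which makes the potential nilpotent belongs to the theory cited above; compare \cite[Remark 4.17]{DW1}. It is also known that dressing acts on maps of bounded uniton number through a finite dimensional group \cite[Proposition A.1]{BP}. What is new in Theorem \ref{thm-A} is the group $H_\xi$, together with a proof which treats all involutions and all real forms at once.

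Section 2 collects the loop group facts we need. In Section 3 we introduce canonical elements and prove Theorem \ref{thm-A}. Section 4 contains the counterexample and the proofs of Theorems \ref{thm-B} and \ref{thm-C}. Willmore surfaces are treated in Section 5.

\section{Review of loop groups and potentials}

Throughout, $G$ is a connected real semi-simple Lie group with trivial center, $\sigma$ is an involution of $G$, and $K=G^\sigma$. Passing to a covering of $G/K$ does not change potentials. We assume that $\fk$ contains no non-zero ideal of $\fg$. The group $G^\C$ is regarded as a matrix group through its adjoint representation. It preserves the Killing form $\langle\,,\rangle$, so $g^{-1}$ is a linear function of $g$. We put $K^\C=(G^\C)^\sigma$. Riemann surfaces are connected, and maps are not assumed to be full.

\subsection{Extended frames}
For the facts in this subsection see \cite{DPW,BD,DW1}. A function of $\lambda$ is \emph{twisted} if $\sigma g(\lambda)=g(-\lambda)$. Let $\Lambda G^\C_\sigma$ be the group of twisted loops. Its subgroup $\Lambda G_\sigma$ consists of the $G$-valued loops, $\Lambda^+G^\C_\sigma$ of those holomorphic for $|\lambda|<1$, and $\Lambda^-_*G^\C_\sigma$ of those holomorphic for $|\lambda|>1$ with value $e$ at $\infty$. The sets
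\[\Lambda^-_*G^\C_\sigma\cdot\Lambda^+G^\C_\sigma\quad\text{(Birkhoff)},\qquad
\Lambda G_\sigma\cdot\Lambda^+G^\C_\sigma\quad\text{(Iwasawa)}\]
are open. The Birkhoff factors are unique and depend holomorphically on the loop. The real Iwasawa factor is unique modulo $K$ and depends smoothly on the loop. For compact $G$ the second set contains the identity component.

Let $\F:M\to G/K$ be harmonic, and let $\alpha$ be the Maurer--Cartan form of a local frame. An \emph{extended frame} is a $\Lambda G_\sigma$-valued solution of
\[F^{-1}\dd F=\lambda^{-1}\alpha_\fp'+\alpha_\fk+\lambda\alpha_\fp''.\]
Modulo $K$ it is defined on the whole universal cover of $M$, and we work with local representatives. The frame \emph{based at $z_0$} is $F(z_0)^{-1}F$. It belongs to the congruent map which sends $z_0$ to $eK$.

\begin{definition}[{\cite[Definition 3.6]{DW1}}]
$\F$ is of \emph{finite uniton type} if a based extended frame is well defined on $M$ modulo $K$ and is a Laurent polynomial in $\lambda$.
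\end{definition}

The degree is then bounded on $M$, by analyticity. The definition does not depend on the base point. Harmonic two-spheres are of finite uniton type if $G$ is compact \cite{Uh}, and also for non-compact inner spaces \cite{DW3}.

\subsection{Normalized potentials}
Near $z_0$ the based frame has a Birkhoff decomposition $F_-F_+$. The \emph{normalized frame} $F_-$ is holomorphic in $z$, satisfies $F_-(z_0)=e$, and
\[\eta^{z_0}=F_-^{-1}\dd F_-=\lambda^{-1}A(z)\dd z,\qquad A(z)\in\fp .\]
This is the \emph{normalized potential}. It is unique up to conjugation by a constant in $K$.

We use the Grassmannian model \cite{PS,Se}. Let $\Hp=\fg[\lambda]$. A Laurent polynomial loop $g$ of degree at most $d$ gives a subspace $g\Hp$ between $\lambda^d\Hp$ and $\lambda^{-d}\Hp$, hence a point of a finite dimensional Grassmannian.

\begin{lemma}\label{lem-mero}
Let $g(z)$ be twisted Laurent polynomial loops of bounded degree such that $g(z)\Hp$ is a meromorphic curve on $M$. Suppose that $g$ is continuous at $z_0$ and $g(z_0)\in\Lambda^+G^\C_\sigma$. Then the Birkhoff factor $g_-$ is a polynomial in $\lambda^{-1}$ whose coefficients extend meromorphically to $M$. Off the poles, $g_-^{-1}g$ is a polynomial in $\lambda$.
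\end{lemma}

\begin{proof}
Near $z_0$ the loop $g_-=gg_+^{-1}$ has bounded degree in $\lambda^{-1}$, and $g_-\Hp=g\Hp$. For $X\in\fg$, the vector $g_-X$ is the unique element of $g\Hp$ of the form $X+O(\lambda^{-1})$. It is therefore a rational function of the point $g\Hp$. The relations $g_-\in G^\C$ and $g_-\Hp=g\Hp$ persist under analytic continuation.
\end{proof}

The lemma applies to every based frame of finite uniton type, since $F^{-1}F_{\bar z}$ has no negative powers of $\lambda$.

\subsection{Dressing}
We dress by germs; compare \cite{BP}. Let $\G^+$ be the group of twisted holomorphic germs $(\C,0)\to G^\C$, and let $\G^+_*$ be the subgroup where $g(0)=e$. Let $\eta=\lambda^{-1}A\,\dd z$ be a $\lambda^{-1}\fp$-valued holomorphic germ at $z_0$, with normalized frame $F_-$. For $g\in\G^+$ and $z$ near $z_0$, the Birkhoff decomposition on a small circle gives $gF_-=\tilde F_-V_+$. The Maurer--Cartan form of $\tilde F_-$ has only negative powers of $\lambda$, so
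\begin{equation}\label{eq-dress}
g\sharp\eta:=\tilde F_-^{-1}\dd\tilde F_-=\Ad(V_+|_{\lambda=0})\,\eta .
\end{equation}
This is an action of $\G^+$, and constants act by conjugation. Since $F_-^{-1}gF_-=(F_-^{-1}\tilde F_-)V_+$, a family $g=\exp(t\lambda^jX+o(t))$ satisfies
\begin{equation}\label{eq-inf}
g\sharp\eta=\eta+t\big[\big(\Ad(F_-^{-1})\lambda^jX\big)_0,\eta\big]+o(t).
\end{equation}
Here $(\cdot)_0$ denotes the coefficient of $\lambda^0$.

\section{Canonical elements and maps of finite uniton type}

\subsection{Canonical elements for an arbitrary involution}
By Steinberg's theorem \cite[Theorem 7.5]{St}, an involution of a complex linear algebraic group preserves a Borel subgroup and a maximal torus of that subgroup. Thus $\fg$ has $\sigma$-stable Borel subalgebras $\fb$, and each of them contains a $\sigma$-stable Cartan subalgebra $\ft$.

\begin{definition}\label{def-can}
The \emph{canonical element} of $(\fb,\ft)$ is the element $\xi\in\ft$ such that, for each simple root $\theta$, we have $\theta(\xi)=0$ if the root space of $\theta$ lies in $\fk$, and $\theta(\xi)=1$ otherwise.
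\end{definition}

Since $\sigma$ permutes the simple roots, $\xi\in\fk$. Let $\fg_k$ be the $k$-eigenspace of $\ad\xi$. The eigenvalues are bounded integers, so there are finitely many canonical elements up to $K^\C$. If $\sigma$ is inner, then $\sigma=\exp(\pi i\ad\xi)$ and $\fm_\xi=\bigoplus_{j\ge0}\fg_{2j+1}$. Up to a factor $i$, we then have the canonical elements of \cite{BR,BG} and the potentials of \cite[Theorem 4.20]{DW1}. Related notions for outer spaces occur in \cite{EMQ,CP}.

Besides \eqref{eq-H} we need the nilpotent Lie algebra and the group
\[\mathfrak u_\xi=\bigoplus_{1\le j\le k}\lambda^{-j}\fg_k^{[j]},\qquad U_\xi=\exp\mathfrak u_\xi .\]
The normalized frame of a $\lambda^{-1}\fm_\xi$-valued potential takes values in $U_\xi$.

\begin{lemma}\label{lem-can}\
\begin{enumerate}
\item $\fm_\xi=[\fb,\fb]\cap\fp$, $\fp_0=\ft\cap\fp$, and $2\dim\fm_\xi=\dim\fp-\rk\fg+\rk\fk$.
\item If $X\in\fg_{<0}$ and $[\fp_1,X]=0$, then $X=0$.
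\item $[\fp_1,\fg_{k-1}]=\fg_k$ for $k\ge1$. Hence $\lambda^{-1}\fm_\xi$ generates $\mathfrak u_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The root spaces in $\fg_0$ are generated by simple root spaces lying in $\fk$ and by their opposites, so they lie in $\fk$. This gives the first two formulas. The sum of the positive coroots is regular and $\sigma$-fixed. Hence $\ft\cap\fk$ is a Cartan subalgebra of $\fk$, and its centralizer in $\fg$ is $\ft$. The third formula follows, because $\fp_k$ and $\fp_{-k}$ are dual.

(2) Choose simple root vectors $e_\theta$ with $e_{\sigma\theta}=-\sigma e_\theta$ whenever $\sigma\theta\ne\theta$. Their sum is a principal nilpotent element $e_0+e_1$ with $e_0\in\fk_0$ and $e_1\in\fp_1$. Its centralizer lies in $\fb$ \cite{Ko}. The centralizer of $\fp_1$ in $\fg_{<0}$ is stable under the nilpotent operator $\ad e_0$. If it were non-zero, it would contain a non-zero vector killed by $e_0$ and $e_1$. This is impossible, since $\fb\cap\fg_{<0}=0$.

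(3) An element of $\fg_{-k}$ orthogonal to $[\fp_1,\fg_{k-1}]$ commutes with $\fp_1$, so it vanishes by (2). Thus $\fg_k^{[j]}=[\fp_1,\fg_{k-1}^{[j-1]}]$, and the last claim follows by induction on $j$.
\end{proof}

\begin{lemma}\label{lem-nil}
Let $\eta=\lambda^{-1}A\,\dd z$ be a normalized potential.
\begin{enumerate}
\item $\eta$ is nilpotent if and only if all products of $\dim\fg$ operators $\ad A(z_i)$ vanish. In particular, the nilpotent base points of a harmonic map form a closed set.
\item If $F_-$ is a polynomial in $\lambda^{-1}$ and the values of $A$ generate a solvable Lie algebra, then $\eta$ is nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly necessary. If it holds, the values of $A$ generate the Lie algebra of a $\sigma$-stable connected unipotent subgroup. By the Borel--Tits theorem \cite{BT}, such a subgroup lies in the unipotent radical of a parabolic subgroup which is preserved by every automorphism preserving the subgroup. This parabolic subgroup contains a $\sigma$-stable Borel subgroup, and Lemma \ref{lem-can}(1) applies. Closedness follows because $\eta^{z_0}$ depends continuously on $z_0$.

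(2) By Lie's theorem we may assume that $\ad A$ is triangular, with diagonal entries $a_i$. The diagonal entries $\exp(\lambda^{-1}\int a_i\,\dd z)$ of $F_-$ are polynomials in $\lambda^{-1}$ only if $a_i=0$. Now use (1).
\end{proof}

\subsection{A decomposition of the dressing group}
We will use the following elementary splitting principle. Let $\fa=\fa_1\oplus\dots\oplus\fa_r$ be a graded Lie algebra which is the direct sum of two graded subspaces $\fa'$ and $\fa''$. Then
\begin{equation}\label{eq-split}
\exp\fa=\exp\fa'\cdot\exp\fa'',\quad\text{with unique factors.}
\end{equation}
Indeed, the component of degree $k$ of $\log(\exp X'\exp X'')$ is $X_k'+X_k''$ plus brackets of components of lower degree. So one can solve for $X'$ and $X''$ degree by degree.

For example, let $n(z,\lambda)$ be a meromorphic germ at $(z_0,0)$, with poles only along $\lambda=0$ and with values in the unipotent radical of a parabolic subgroup. Then $n=n_-n_+$, where $n_-=e+O(\lambda^{-1})$ is a polynomial in $\lambda^{-1}$, $n_+$ is holomorphic, and both take values in that unipotent radical.

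Fix a canonical element $\xi$. Let $N,N^-,Q,Q^-$ be the connected subgroups with Lie algebras $\fg_{>0},\fg_{<0},\fg_{\ge0},\fg_{\le0}$. Let $\gamma(\lambda)\in G^\C$ act on $\fg_k$ by $\lambda^k$, and consider the subgroup
\[S_\xi=\{s\in\G^+_*\ |\ \gamma s\gamma^{-1}\text{ is holomorphic at }\lambda=0\}.\]

\begin{proposition}\label{prop-HS}\
\begin{enumerate}
\item $\G^+_*=H_\xi S_\xi$ and $H_\xi\cap S_\xi=\{e\}$.
\item Dressing by $S_\xi$ preserves the set of $\lambda^{-1}\fm_\xi$-valued potentials.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Multiplication $N^-\times Q\to G^\C$ is an open embedding. So $g\in\G^+_*$ is uniquely a product $n^-q$ of an $N^-$-valued and a $Q$-valued germ. Both factors lie in $\G^+_*$, by uniqueness. Moreover $\gamma q\gamma^{-1}\to e$ as $\lambda\to0$, so $q\in S_\xi$. Apply \eqref{eq-split} to $n^-$, with $\fa'=\mathfrak h_\xi$ and with $\fa''$ the space of twisted $\fg_{<0}$-valued germs whose $\fg_{-k}$-component is $O(\lambda^k)$ for all $k$. As $\exp\fa''\subset S_\xi$, we get $g\in H_\xi S_\xi$. Finally, $\Ad(\gamma)\mathfrak h_\xi$ involves only negative powers of $\lambda$, so $H_\xi\cap S_\xi=\{e\}$.

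(2) Let $s=n^-q\in S_\xi$. By the above, the value of $\gamma s\gamma^{-1}$ at $\lambda=0$ lies in $N^-$. Let $F_-$ be the frame of a $\lambda^{-1}\fm_\xi$-valued potential $\eta$. Since $F_-\in U_\xi$, the loop $\gamma F_-\gamma^{-1}$ is a polynomial in $\lambda$. Hence $\gamma sF_-\gamma^{-1}$ is holomorphic at $(z_0,0)$, and its value there lies in the open set $NQ^-$. Write it as $nq^-$ with holomorphic factors in $N$ and $Q^-$. Then
\[sF_-=(\gamma^{-1}n\gamma)(\gamma^{-1}q^-\gamma),\]
and the second factor is holomorphic at $\lambda=0$. Splitting the first factor as $n_-n_+$ gives $s\sharp\eta=n_-^{-1}\dd n_-$. The coefficient of this normalized potential lies in $\fp\cap\fg_{>0}=\fm_\xi$.
\end{proof}

\subsection{The representation theorem}
The first step below adapts the usual proof of the Iwasawa decomposition over a local field.

\begin{proof}[Proof of Theorem \ref{thm-A}]
Take an extended frame $F=F_-F_+$ based at an arbitrary point. By Lemma \ref{lem-mero}, $F_-$ is meromorphic on $M$. Fix a $\sigma$-stable Borel subalgebra $\fb_*$ with Pl\"ucker vector $\omega\in\bigwedge^{\dim\fb_*}\fg$, and expand
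\[F_-^{-1}\omega=\lambda^l\big(\omega_0(z)+\lambda\omega_1(z)+\cdots\big),\qquad\omega_0\not\equiv0 .\]
Let $D$ consist of the poles of $F_-$ and the zeros of $\omega_0$, and let $z_0\notin D$.

The map $x(z,\lambda)=\Ad(F_-^{-1})\fb_*$ into the flag manifold extends holomorphically across $(z_0,0)$, and it is twisted. Hence $\fb=x(z_0,0)$ is a $\sigma$-stable Borel subalgebra. Choose a $\sigma$-stable Cartan subalgebra $\ft\subset\fb$. Near $(z_0,0)$ we have $x=\Ad(v)\fb$ for a unique holomorphic map $v$ into the unipotent radical of the opposite Borel subgroup. By uniqueness $v$ is twisted. Since $\Ad(F_-v)\fb=\fb_*$, the map
\[b(z,\lambda)=(F_-v)(z_0,\lambda)^{-1}\,(F_-v)(z,\lambda)\]
normalizes $\fb$. So $b=nt$ with $n\in\exp[\fb,\fb]$ and $t\in\exp\ft$.

The eigenvalues of $t$ are diagonal entries of $b$, and they occur in reciprocal pairs. Thus each of them is meromorphic, with zeros and poles only along $\lambda=0$. It is therefore a power of $\lambda$ times a holomorphic unit. The exponent is zero because $t(z_0,\lambda)=e$. Hence $t$ is holomorphic at $(z_0,0)$. Splitting $n=n_-n_+$, we find
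\[F(z_0)^{-1}F(z)=g\,n_-\cdot\big(n_+tv^{-1}F_+\big),\qquad g=F_+(z_0)^{-1}v(z_0,\cdot)\in\G^+ .\]
The factor in parentheses is holomorphic at $\lambda=0$. So $g^{-1}\sharp\eta^{z_0}=n_-^{-1}\dd n_-$, and this potential is nilpotent by Lemma \ref{lem-can}(1).

Conjugation by $K^\C$ preserves nilpotency. Replacing $g$ by $g\,g(0)^{-1}$, we may thus assume that $g\in\G^+_*$ and that $g^{-1}\sharp\eta^{z_0}$ takes values in $\lambda^{-1}\fm_\xi$ for some canonical $\xi$. Write $g=hs$ as in Proposition \ref{prop-HS}. Then
\[\eta:=h^{-1}\sharp\eta^{z_0}=s\sharp(g^{-1}\sharp\eta^{z_0})\]
takes values in $\lambda^{-1}\fm_\xi$. Its frame $\hat F_-$ is the negative Birkhoff factor of $h^{-1}F(z_0)^{-1}F$. Since $h$ is a polynomial, Lemma \ref{lem-mero} shows that $\hat F_-$ and $\eta$ are meromorphic on $M$. Finally, $C=h\hat F_-h^{-1}$ differs from $F(z_0)^{-1}F$ by a right factor in $\Lambda^+G^\C_\sigma$.

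Conversely, given the data, $C=h\hat F_-h^{-1}$ is a Laurent polynomial, because $\hat F_-\in U_\xi$. Its real Iwasawa factor $F$ is an extended frame \cite{DPW}, and it is single-valued modulo $K$. It has finitely many negative powers of $\lambda$ and is real, so it is a Laurent polynomial. For compact $G$ the poles are removable, as in \cite{BG}: the curve $C\Hp$ extends holomorphically over them, and so the extended solution $F(\lambda)F(1)^{-1}$ and the harmonic map extend smoothly.
\end{proof}

\begin{example}
The set $D$ cannot be dispensed with. For $SU(3)/SO(3)$, in the standard representation, put
\[u=(1-z^2,\ i(1+z^2),\ 2z)^t,\qquad a=z\,uu^t .\]
Then $a^2=aa'=0$. So $F_-=I+\lambda^{-1}a$ is the normalized frame at $z_0=0$ of a harmonic two-sphere, with potential $\lambda^{-1}a'\dd z$. Suppose that $g\hat F_-=F_-V_+$, where $g\in\G^+$ and $\hat F_-$ is the frame of a nilpotent potential. Let $w\neq0$ be a vector fixed by all values of $\hat F_-$. Then $F_-^{-1}gw=V_+w$ has no pole at $\lambda=0$, so $a(z)g(0)w=0$ for all $z$. This is impossible, since the $u(z)$ span $\C^3$.
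\end{example}

\section{On the initial conditions of nilpotent potentials}

\subsection{A normalized potential which is not nilpotent}

\begin{example}\label{ex-main}
Let $G/K=Gr_2(\C^4)$, with $\sigma=\Ad\,\mathrm{diag}(1,-1,1,-1)$. In terms of matrix units put
\[\hat A=E_{12}+zE_{23}+E_{34},\qquad h=I+\lambda E_{41},\qquad P=I+z(E_{42}-E_{31}).\]
Let $\hat F_-$ be the frame of $\lambda^{-1}\hat A\,\dd z$ with $\hat F_-(0)=I$. It is a polynomial in $z$ and $\lambda^{-1}$. One has
\[\lambda^{-1}h\hat Ah^{-1}=\lambda^{-1}\hat A+E_{42}-E_{31}=\lambda^{-1}\hat A+P^{-1}P'.\]
Therefore $F_-=h\hat F_-h^{-1}P^{-1}$ satisfies $F_-(0)=I$ and $F_-^{-1}\dd F_-=\lambda^{-1}A\,\dd z$, where
\[A=P\hat AP^{-1}=\begin{pmatrix}0&1&0&0\\ z^2&0&z&0\\ 0&-2z&0&1\\ z^3&0&z^2&0\end{pmatrix}.\]
By Theorem \ref{thm-A}, this is the normalized potential at $0$ of a harmonic two-sphere. The coefficients of $z^0$ and $z^2$ are $E_{12}+E_{34}$ and its transpose, and they generate a copy of $\mathfrak{sl}_2$. So $A$ takes its values in no solvable subalgebra.

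The map is full in the sense of \cite{DW1}. Indeed, let $g\in G$ fix its image pointwise. Then $gF=Fk$ for a $K$-valued function $k$. This holds at $\lambda=1$, and then for all $\lambda$, because both sides have the same Maurer--Cartan form and initial value. Hence $g$ commutes with $F_-$ and with the four coefficients of $A$. Only scalar matrices do so.
\end{example}

\begin{remark}
The proof of \cite[Theorem 4.20]{DW1} factors a positive loop $\hat V_+$ pointwise along an open Bruhat cell of $G^\C$, and takes both factors to be positive loops. In general they are only meromorphic in $\lambda$.
\end{remark}

\subsection{Generic potentials}
Fix a canonical element $\xi$, and let $r$ be the largest eigenvalue of $\ad\xi$. Let $\mathcal P$ be the finite dimensional space of functions $f(u,Y)$ on $U_\xi\times\fm_\xi$ which are linear in $Y$ and polynomial of degree at most $2r\dim\fg+1$ in the entries of the Laurent coefficients of $u$.

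\begin{definition}\label{def-gen}
A potential $\lambda^{-1}A\,\dd z$ with values in $\lambda^{-1}\fm_\xi$ is \emph{generic} if no non-zero $f\in\mathcal P$ vanishes identically along the curve $(F_-(z),A(z))$.
\end{definition}

\begin{lemma}\label{lem-gen}
Let $z_0=0$. For all large $d$, the generic potentials contain a non-empty Zariski open subset of the polynomials $A:\C\to\fm_\xi$ of degree at most $d$.
\end{lemma}

\begin{proof}
Choose a basis $f_i$ of $\mathcal P$ and points $(u_j,Y_j)$ with $\det f_i(u_j,Y_j)\ne0$. By Lemma \ref{lem-can}(3), every element of $U_\xi$ is a finite product of loops $\exp(\lambda^{-1}Y)$ with $Y\in\fm_\xi$. So some step function $[0,1]\to\fm_\xi$ has a frame which passes through the $u_j$ at distinct times $t_j$. Approximate this function in $L^1$ by a polynomial $A$ with $A(t_j)$ close to $Y_j$. Then $\det f_i(F_-(t_j),A(t_j))\neq0$, so $A$ is generic. This determinant is a polynomial in the coefficients of $A$.
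\end{proof}

Theorem \ref{thm-B} follows from the next statement, applied to $g=h'^{-1}h$, and Proposition \ref{prop-HS}(1).

\begin{theorem}\label{thm-stab}
Let $\eta$ be a generic potential with values in $\lambda^{-1}\fm_\xi$, and let $g\in\G^+_*$. Then $g\sharp\eta$ is nilpotent if and only if $g\in S_\xi$.
\end{theorem}

\begin{proof}
One direction is Proposition \ref{prop-HS}(2). For the other, suppose that $g\sharp\eta$ takes values in $\lambda^{-1}\fm_{\xi'}$.

\emph{Step 1: $g$ preserves the set of all $\lambda^{-1}\fm_\xi$-valued potentials.}
For $u\in U_\xi$ near $e$, let $gu=u_-u_+$ be the Birkhoff decomposition, and put $\rho(u)=u_+(0)$. Elements of $U_\xi$ have poles of order at most $2r$, and hence so does $u_-^{-1}=u_+u^{-1}g^{-1}$. By Liouville's theorem, $u_-^{-1}$ is the unique matrix $y=I+\sum_{j=1}^{2r}\lambda^{-j}y_j$ for which $ygu$ has no pole at $0$.

For each row of $y$ this is a linear system in $2r\dim\fg$ unknowns. All rows have the same coefficient matrix, and the entries of the system are linear in the coefficients of $u$. Choose a maximal minor $p(u)$ with $p(e)\ne0$. By Cramer's rule, $p(u)\rho(u)=p(u)(ygu)_0$ is a polynomial of degree at most $2r\dim\fg+1$.

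Let $\ell$ be a linear form vanishing on $\fm_{\xi'}$. The function $p(u)\,\ell(\Ad(\rho(u))Y)$ belongs to $\mathcal P$, and by \eqref{eq-dress} it vanishes along $(F_-,A)$. So it is zero. Thus $\Ad(\rho(u))\fm_\xi\subset\fm_{\xi'}$ for all $u$ near $e$. Taking $u=e$ gives $\fm_\xi\subset\fm_{\xi'}$, and the two spaces have the same dimension by Lemma \ref{lem-can}(1). Step 1 now follows from \eqref{eq-dress}.

\emph{Step 2: if $g=hs$ as in Proposition \ref{prop-HS}, then $h=e$.}
The loop $h=gs^{-1}$ also preserves the $\lambda^{-1}\fm_\xi$-valued potentials. Suppose that $h\ne e$. Then
\[h=\exp\big(\lambda^jX+O(\lambda^{j+1})\big),\qquad j\ge1,\quad 0\neq X\in\fg_{<-j}.\]
Put $h_\varepsilon(\lambda)=h(\varepsilon\lambda)$. The frame of $\varepsilon\eta$ is $F_-(z,\lambda/\varepsilon)$, so $h_\varepsilon\sharp\eta=\varepsilon^{-1}h\sharp(\varepsilon\eta)$. This potential takes values in $\lambda^{-1}\fm_\xi$. Using \eqref{eq-inf} with $t=\varepsilon^j$, and then genericity again, we get
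\[\big[\big(\Ad(u^{-1})\lambda^jX\big)_0,Y\big]\in\fm_\xi\qquad\text{for all }u\in U_\xi,\ Y\in\fm_\xi .\]
Take $Y,Y_1,\dots,Y_j\in\fp_1$ and $u^{-1}=\exp(t_j\lambda^{-1}Y_j)\cdots\exp(t_1\lambda^{-1}Y_1)$. The coefficient of $t_1\cdots t_j$ gives
\[\ad Y\ad Y_j\cdots\ad Y_1(X)\in\fm_\xi\cap\fg_{\le0}=0 .\]
For $0\le i\le j$ the element $\ad Y_i\cdots\ad Y_1(X)$ lies in $\fg_{<0}$. So $j+1$ applications of Lemma \ref{lem-can}(2) give $X=0$, a contradiction.
\end{proof}

\subsection{The spaces for which no dressing is needed}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Clearly $(1)\Rightarrow(2)$. If (3) holds, the nilpotent base points are dense by Theorem \ref{thm-A} and form a closed set by Lemma \ref{lem-nil}. This gives (1).

Suppose that (3) fails. Take $e\ne h\in H_\xi$ and a generic polynomial potential $\eta$. By Theorem \ref{thm-B}, the point $0$ is not a nilpotent base point of the map generated by $\Ad(h)\eta$. By closedness, its restriction to a small disc has no nilpotent base point. So (2) fails. For compact $G$ the map is defined on $S^2$, which proves the last assertion of the theorem.

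$(3)\Leftrightarrow(4)$. If $\fp_k=0$ for all $k\ge2$, then $\fk_k=[\fp_1,\fp_{k-1}]=0$ for $k\ge3$. Hence
\begin{equation}\label{eq-triv}
H_\xi=\{e\}\quad\Longleftrightarrow\quad\fm_\xi=\fp_1 .
\end{equation}
Take $(\fb,\ft)$ as in Definition \ref{def-can}, and put $\ft_0=\ft\cap\fk$. Let $w_1,\dots,w_m$ be the weights of $\ft_0$ on $[\fb,\fb]\cap\fp$. The non-zero weights of $\fp$ are the $\pm w_i$, and each has multiplicity one \cite[Ch.~X, Lemma 5.4]{He}. They span $\ft_0^*$, since $\fk$ acts faithfully on $\fp$. By Lemma \ref{lem-can}(1),
\begin{equation}\label{eq-ineq}
\dim\fp=2m+\rk\fg-\rk\fk\ \ge\ \rk\fg+\rk\fk ,
\end{equation}
with equality exactly when the $w_i$ are linearly independent.

Assume (4). For $k\ge2$ we have $\fp_k=[\fp_1,[\fp_1,\fp_{k-2}]]$, and $\fp_0$ has weight zero. A weight of $\fp_k$ would thus be a sum of two or three other $w_i$. So $\fp_k=0$, and (3) follows from \eqref{eq-triv}.

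Assume (3). Each real point $x\in\ft_0$ at which no root vanishes defines a $\sigma$-stable Borel subalgebra containing $\ft$. By \eqref{eq-triv} its canonical element satisfies $w_i(\xi_x)=\operatorname{sign}w_i(x)$ for all $i$. In particular no two of the $w_i$ are proportional. So for each $i$ we can choose $x$ and $x'$ at which $w_i$ has opposite signs and every other $w_j$ has equal signs. Then $\xi_x-\xi_{x'}$ is annihilated by all $w_j$ except $w_i$. Hence the $w_i$ are independent, which is (4).

$(4)\Leftrightarrow(5)$. By \eqref{eq-ineq}, condition (4) holds if and only if it holds for every irreducible summand of $(\fg,\fk)$. The pairs in (5) satisfy it. Conversely, (4) implies $\dim\fp\le2\rk\fg$, and we go through Cartan's list \cite[Ch.~X]{He}, with $p\le q$.
\[
\begin{array}{l|c|c|l}
\text{type}&\dim\fp&\rk\fg&\dim\fp\le2\rk\fg\\ \hline
\text{AI},\ n\ge2&(n-1)(n+2)/2&n-1&n=2\\
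\text{AII},\ n\ge2&(n-1)(2n+1)&2n-1&n=2\\
\text{AIII}&2pq&p+q-1&p=1\\
\text{BDI}&pq&\lfloor(p+q)/2\rfloor&p=1\text{ or }p=q=2\\
\text{DIII},\ n\ge3&n(n-1)&n&n=3\\
\text{CI}&n(n+1)&n&n=1\\
\text{CII}&4pq&p+q&p=q=1
\end{array}
\]
The last column gives, in order, $S^2$, $S^5$, $\C P^q$, $S^q$ or $S^2\times S^2$, $\C P^3$, $S^2$ and $S^4$. For $G_2,F_4,E_6,E_7,E_8$ the smallest values of $\dim\fp$ are $8,16,26,54,112$, all larger than $2\rk\fg$. Finally, for $\fg=\fk\oplus\fk$ condition (4) reads $\dim\fk=3\rk\fk$. This forces $\fk=\mathfrak{sl}_2$ and gives $S^3$.
\end{proof}

\subsection{Two-spheres without nilpotent base points}
The maps used above to violate condition (2) are defined on discs. To obtain two-spheres we use transversality.

Let $\F:S^2\to G/K$ have an extended frame $F$ of degree at most $d$ in $\lambda$. Let $L$ be the finite dimensional space of twisted $\fg$-valued Laurent polynomials of degree at most $d+1$. For small $Z\in L$, the loop $F^{-1}\exp(Z)F$ is uniformly close to $e$ on each of finitely many compact charts covering $S^2$. So there is an Iwasawa decomposition
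\begin{equation}\label{eq-Z}
\exp(Z)F=F^ZW_+ .
\end{equation}
It defines harmonic maps $\F^Z:S^2\to G/K$, depending smoothly on $Z$, with $\F^0=\F$.

\begin{proposition}\label{prop-trans}
Suppose that, at every nilpotent base point of $\F$, the normalized potential $\lambda^{-1}A\,\dd z$ has the property that the values of $T=[A,[A,A']]$ do not lie in one line. Then for almost all small $Z\in L$ the map $\F^Z$ has no nilpotent base point.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the set of pairs $(z,Z)$ such that $z$ is a nilpotent base point of $\F^Z$. It is closed by Lemma \ref{lem-nil}(1). Let $(z_1,0)\in\Gamma$, and choose $\zeta_1,\zeta_2$ near $z_1$ with $T(\zeta_1)$ and $T(\zeta_2)$ independent. For $(z,Z)$ near $(z_1,0)$, let $A_{z,Z}$ be the coefficient of the normalized potential of $\F^Z$ at the base point $z$, in a fixed coordinate. The smooth map
\[\Psi(z,Z)=\big(\langle A_{z,Z}',A_{z,Z}'\rangle(\zeta_1),\ \langle A_{z,Z}',A_{z,Z}'\rangle(\zeta_2)\big)\in\C^2\]
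vanishes on $\Gamma$.

Take $Z=t\Ad(F(z_1))\lambda X$ with $X\in\fp$. Then $F^Z(z_1)=F(z_1)$, and the potential at $z_1$ is $\exp(t\lambda X)\sharp\eta^{z_1}$. By \eqref{eq-inf}, the variation of $A$ is $\delta A=[[X,a],A]$, where $a=\int_{z_1}A\,\dd z$. Consequently
\[\delta\langle A',A'\rangle=2\big\langle[[X,a],A']+[[X,A],A],A'\big\rangle=2\langle X,T\rangle .\]
So $\Psi$ is a submersion at $(z_1,0)$. By compactness of $S^2$, the part of $\Gamma$ over a small ball in $L$ lies in finitely many submanifolds of $S^2\times L$ of real codimension four. Their projections to $L$ have measure zero.
\end{proof}

\section{Normalized potentials of Willmore two-spheres}

\subsection{The conformal Gauss map}
We use the notation of \cite{BPP,MWW}. Let $y:M\to S^{n+2}$ be a conformal immersion, and let $Y$ be its lift to the light cone of $\R^{1,n+3}$ with $\langle Y_z,Y_{\bar z}\rangle=\frac12$. The conformal Gauss map is
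\[V=\mathrm{span}\{Y,Y_z,Y_{\bar z},Y_{z\bar z}\}.\]
It takes values in an inner symmetric space of $SO^+(1,n+3)$, and it is harmonic exactly when $y$ is Willmore \cite{Br,Ej}.

Write $\partial_z=\nabla_z+\phi$, where $\nabla$ preserves the complexified bundles $V$ and $V^\perp$ and $\phi$ interchanges them. Let $\kappa$ be the $V^\perp$-part of $Y_{zz}$, and put $\kappa_1=\nabla_{\bar z}\kappa$. For $\psi\in V^\perp$ the structure equations give
\begin{equation}\label{eq-phi}
\begin{gathered}
\phi\psi=2\langle\psi,\kappa_1\rangle Y-2\langle\psi,\kappa\rangle Y_{\bar z},\\
\phi Y=\phi Y_{\bar z}=0,\qquad\phi Y_z=\kappa,\qquad\phi Y_{z\bar z}=\kappa_1 .
\end{gathered}
\end{equation}
The Ricci equation is
\begin{equation}\label{eq-Ricci}
[\nabla_{\bar z},\nabla_z]\psi=2\langle\psi,\kappa\rangle\bar\kappa-2\langle\psi,\bar\kappa\rangle\kappa .
\end{equation}
For a Willmore surface, $\nabla_{\bar z}\kappa_1$ is a multiple of $\kappa$. The surface is \emph{S-Willmore} if $\kappa\wedge\kappa_1\equiv0$.

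From \eqref{eq-phi} we obtain $\phi^2|_{V^\perp}=0$ and
\begin{equation}\label{eq-R}
R\psi:=\phi(\nabla_z\phi)\psi=2\langle\psi,\kappa_1\rangle\kappa-2\langle\psi,\kappa\rangle\kappa_1,\qquad\psi\in V^\perp .
\end{equation}
For a Willmore surface it follows that $\nabla_{\bar z}R=0$. So the zeros of $R$ are isolated unless $y$ is S-Willmore.

To compare with potentials, trivialize by the frame, so that $V^\perp=\C^n$, $F^{-1}F_z=\lambda^{-1}\phi+\beta$ and $\nabla_z=\partial_z+\beta$. Suppose that $F=c\,F_-F_+$, where $c$ is a constant loop, $F_-^{-1}\dd F_-=\lambda^{-1}A\,\dd z$ and $F_+=k\exp(\lambda X+O(\lambda^2))$. Comparing coefficients gives
\begin{equation}\label{eq-gauge}
\phi=k^{-1}Ak,\quad\beta=k^{-1}k_z+[\phi,X],\quad\nabla_z\phi=k^{-1}A'k+[[\phi,X],\phi].
\end{equation}
The operator $\phi[[\phi,X],\phi]=2\phi^2X\phi-\phi X\phi^2-\phi^3X$ vanishes on $V^\perp$. Hence
\begin{equation}\label{eq-AA}
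A^2|_{\C^n}=0,\qquad AA'|_{\C^n}=kRk^{-1}.
\end{equation}

If $F$ is based at $z_0$ and $c=e$, the derivatives $\partial_z^jF(z_0)$ contain no positive powers of $\lambda$. The same then holds for $F_+$, so $\partial_z^jX(z_0)=0$ for all $j\ge0$. From \eqref{eq-gauge} we recover Wu's formula \cite{Wu} in the form
\begin{equation}\label{eq-Wu}
A^{(j)}(z_0)=\nabla_z^j\phi(z_0),\qquad j\ge0 .
\end{equation}

By \eqref{eq-dress}, dressing preserves the isotropy condition $A^2|_{\C^n}=0$. Theorem \ref{thm-A} therefore shows that, up to a M\"obius transformation, \emph{every Willmore two-sphere in $S^{n+2}$ comes, with initial condition $e$, from a potential $\Ad(h)\eta$, where $h\in H_\xi$ and $\eta$ is a $\lambda^{-1}\fm_\xi$-valued potential satisfying the isotropy condition.} The potentials listed in \cite{Wa} are the case $h=e$. We now show that this case is not enough.

\subsection{Willmore two-spheres in $S^5$}

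\begin{proof}[Proof of Theorem \ref{thm-D}]
Here $n=3$, and $R$ has isolated zeros.

(1) The set of nilpotent base points is closed. Suppose that it contains a disc, on which we may assume $R\neq0$. By \eqref{eq-Wu}, at each point of the disc $\phi$, $\nabla_z\phi$ and $\nabla_z^2\phi$ are strictly triangular in a common basis of $\C^7$. So $R$ and $\nabla_zR$ span a space of nilpotent elements of $\so(V^\perp)\cong\so_3$. Such a space has dimension at most one. Together with $\nabla_{\bar z}R=0$, this shows that the line $\C R$ is parallel.

The kernel of $R$ is therefore a parallel isotropic line $\C u$. A real unit vector $w\in V^\perp$ orthogonal to $u$ and $\bar u$ is then parallel. By \eqref{eq-R}, $\kappa$ lies in the image $u^\perp$ of $R$, so $\kappa=au+bw$. Equation \eqref{eq-Ricci} with $\psi=w$ gives $b\bar\kappa=\bar b\kappa$, whence $a\bar b=0$. Thus on some open set $\kappa$ lies in one of the parallel lines $\C u$ and $\C w$. There $\kappa\wedge\kappa_1=0$, which contradicts $R\ne0$.

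(2) We check the hypothesis of Proposition \ref{prop-trans} at an arbitrary base point. By \eqref{eq-AA}, $AA'|_{\C^3}$ has rank two off a discrete set. Since $A$ is skew and $A^2|_{\C^3}=0$, the image $A(z)\C^3$ is there an isotropic plane in $\C^4$, and $A|_{\C^3}$ has a one-dimensional kernel. Differentiating $A^2|_{\C^3}=0$ gives $A'A=-AA'$ on $\C^3$. Therefore
\[T|_{\C^3}=(A^2A'-2AA'A+A'A^2)|_{\C^3}=3A\,(AA')|_{\C^3}\neq0 .\]
If the values of $T$ lay in one line, all the planes $A(z)\C^3$ would contain a fixed non-zero vector. A null vector of $\C^4$ lies in only two isotropic planes, so $A(z)\C^3$ would be constant. Then $A'\C^3\subset A\C^3$ and $AA'|_{\C^3}=0$, a contradiction.

It remains to show that, for small $Z$, the harmonic map $V^Z$ defined by \eqref{eq-Z} is the conformal Gauss map of an immersion close to $y$. Put $E=\mathrm{span}\{Y,Y_{\bar z}\}$. Where $R\ne0$ we have $E=\phi(V^\perp)$. In the frames $F$ and $F^Z$ one has $\phi^Z=k\phi k^{-1}$ with $k=W_+|_{\lambda=0}$. So $E^Z=kE$ is a smooth isotropic plane bundle in $V^Z$ which is annihilated by $\phi^Z$. On a dense set it equals $\phi^Z((V^Z)^\perp)$. It is therefore globally defined, and it is $\nabla_{\bar z}$-stable, because $\nabla_{\bar z}\phi^Z=0$ by harmonicity.

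The planes $E$ and $\bar E$ meet in the line $\C Y$, so they belong to opposite families of isotropic planes. By continuity the same holds for $E^Z$ and its conjugate. They therefore meet in a real null line $y^Z$. This line depends smoothly on $(z,Z)$ and $y^0=y$, so $y^Z$ is an immersion for small $Z$.

A real local section $Y^Z$ of $y^Z$ is annihilated by $\phi^Z$ and by its conjugate. Thus $Y^Z_{\bar z}=\nabla_{\bar z}Y^Z\in E^Z$, which shows that $y^Z$ is conformal. Moreover $Y^Z_{\bar zz}=\nabla_zY^Z_{\bar z}\in V^Z$. Hence $V^Z$ is the conformal Gauss map of $y^Z$, and $y^Z$ is Willmore. Proposition \ref{prop-trans} completes the proof.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The inclusion $S^5\subset S^{n+2}$ only adds zero rows and columns to the potentials. So there are Willmore two-spheres without nilpotent base points in $S^{n+2}$ for every $n\ge3$.
\item The compact dual \cite{DW3} of the conformal Gauss map of $y$ is a harmonic two-sphere in $Gr_4(\R^7)$. Its extended frame differs from $F$ by a positive loop, so \eqref{eq-AA} holds for its normalized potentials as well. Proposition \ref{prop-trans} then gives harmonic two-spheres without nilpotent base points in this compact inner symmetric space.
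\end{enumerate}
\end{remark}

\end{document}
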